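\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Orientable and geometric real toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which circle bundles over closed surfaces are real loci of smooth projective toric threefolds, answering a question of Camarneiro and Cannas da Silva. We also list all orientable real loci in dimension three, and all toric threefolds whose real locus has a Thurston geometry. In arbitrary dimension, we show that a real locus has the homotopy type of a non-positively curved locally symmetric manifold if and only if the moment polytope is combinatorially a product of segments and polygons other than triangles.
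\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Real toric threefolds}
By a \emph{toric manifold} we mean a smooth projective toric variety $X$ with its standard real structure. By Delzant's theorem, the real loci $\R X$ of these varieties are the same as the real loci of compact toric symplectic manifolds. In dimension two they are the torus and the closed connected non-orientable surfaces. We call these surfaces \emph{admissible}.

In dimension three no such list is available. Delaunay \cite{De} proved that $\R X$ is never hyperbolic. Camarneiro and Cannas da Silva \cite[Question 8.9]{CC} ask for the full list of circle bundles over closed surfaces which occur as $\R X$.

Given a real line bundle $\lambda$ over a manifold $B$, let $E(B,\lambda)$ be the unit circle bundle of $\R\oplus\lambda$. These are exactly the circle bundles which have a section. Our first result answers the question.

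\begin{thm}\label{main:1}
The total space of a circle bundle over a closed surface is the real locus of a toric threefold if and only if it is homeomorphic to $\R\PP^3$ or to $E(B,\lambda)$, with $B$ admissible and $\lambda$ arbitrary.
\end{thm}

More generally, we describe in Section \ref{sec:bundles} all toric threefolds whose real locus has one of Thurston's geometries. In the orientable case no hypothesis on the geometry is needed. Denote by $o_B$ the orientation line bundle of $B$.

\begin{thm}\label{main:2}
A closed orientable $3$-manifold is the real locus of a toric threefold if and only if it is homeomorphic to
\[
M_0\,\#\,\underbrace{\R\PP^3\,\#\cdots\#\,\R\PP^3}_{k},\qquad k\geq 0,
\]
where $M_0$ is either $\R\PP^3$ or $E(B,o_B)$ with $B$ admissible.
\end{thm}

\subsection{Higher dimensions}
For aspherical real loci, the arguments extend to every dimension.

\begin{thm}\label{main:3}
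Let $X$ be a toric manifold of dimension $n\geq 2$.
\begin{enumerate}
\item If $\R X$ is aspherical and orientable, then $X$ is a $\PP^1$-bundle over a toric manifold $Y$, and $\R X\cong E(\R Y,o_{\R Y})$.
\item The manifold $\R X$ is homotopy equivalent to a closed locally symmetric manifold of non-positive curvature if and only if the moment polytope of $X$ is combinatorially a product of segments and polygons with at least five sides. In this case $\R X$ is homeomorphic to a manifold modelled on $\R^a\times(\HH^2)^b$.
\end{enumerate}
\end{thm}

The proofs compare two kinds of information on the fan. Its reduction modulo $2$ determines $\R X$, and so the topology of $\R X$ constrains the combinatorics of the fan and the parity of the relations among its generators. Projectivity, on the other hand, forces the existence of certain integral relations.

\subsection{Related works}
Real toric manifolds are examples of the small covers of Davis and Januszkiewicz \cite{DJ}, and we use their description of the fundamental group throughout. The orientability criterion is due to Nakayama and Nishimura \cite{NN}. The geometric decomposition of orientable three dimensional small covers was described by Erokhovets \cite{Er}. In particular, the role of simplices and prisms in Proposition \ref{prop:geometric} is familiar in that setting. Our concern is which of these manifolds come from a projective fan.

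The integral relations we use are those of the toric Mori theory of Reid \cite{Re}, Batyrev \cite{Ba} and Casagrande \cite{Ca}. The idea of studying real loci by extremal contractions, with orientability excluding most of them, is due to Koll\'ar \cite{Ko}. His results restrict the orientable real loci of all rational threefolds, and Theorem \ref{main:2} gives the exact list in the toric case. The second part of Theorem \ref{main:3} extends Delaunay's theorem. The strictly negatively curved case of it also follows from the theorem of Viterbo and Eliashberg on uniruled varieties, see \cite{Kh}.

\subsection{Outlook}
We do not classify the real toric threefolds which are neither orientable nor geometric. For these an extremal contraction may produce a singular variety, and the induction in Section \ref{sec:orientable} stops. The same difficulty appears for orientable real loci in dimension four.

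\section{Toric manifolds and their real loci}

Here we fix notation and state the known results we need.

\subsection{Fans and Coxeter groups}
Let $N\cong\Z^n$, with $n\geq2$, and let $X$ be a toric manifold with fan in $N\otimes\R$. We denote by $G\subset N$ the set of primitive generators of the rays. The subsets of $G$ which span cones form a simplicial $(n-1)$-sphere $K$, dual to the moment polytope $P$. The link of a face of $K$ is the sphere associated to the corresponding invariant subvariety, which is again a toric manifold.

The real locus is obtained by gluing $2^n$ copies of $P$:
\begin{equation}\label{eq:glue}
\R X\cong (P\times N/2N)/\sim.
\end{equation}
Here $(p,\xi)\sim(p,\xi')$ if $\xi-\xi'$ lies in the span of the generators whose facets contain $p$. Thus $\R X$ depends only on $K$ and on the classes of the generators modulo $2$.

Let $W$ be the right-angled Coxeter group generated by involutions $s_v$, $v\in G$, where $s_v$ and $s_w$ commute when $\{v,w\}$ is an edge of $K$. Recall that $K$ is \emph{flag} if all its minimal non-faces have two elements.

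\begin{prop}\label{prop:topology}
The following hold.
\begin{enumerate}
\item The group $\pi_1(\R X)$ is the kernel of the homomorphism $W\to N/2N$ sending $s_v$ to $v$ \cite{DJ}.
\item The group $H^1(\R X;\FF_2)$ is generated by the classes of the invariant divisors \cite{DJ}.
\item The manifold $\R X$ is aspherical if and only if $K$ is flag \cite{DJS}.
\item The manifold $\R X$ is orientable if and only if there is a homomorphism $\varepsilon:N\to\FF_2$ with $\varepsilon(v)=1$ for all $v\in G$ \cite{NN}.
\end{enumerate}
\end{prop}

The group $W$ is the product of its irreducible factors, which correspond to the connected components of the complement of the graph of $K$. A factor with one generator is $\Z/2$, and a factor with two generators is the infinite dihedral group $D_\infty$. We call the other factors \emph{large}. A large factor contains $\Z/2*\Z/2*\Z/2$ or $(\Z/2)^2*\Z/2$, hence a non-abelian free group. So it is neither finite nor affine, and the following theorem applies to it.

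\begin{thm}[Qi \cite{Qi}, Paris \cite{Pa}]\label{thm:coxeter}
In an irreducible Coxeter group which is neither finite nor affine, every subgroup of finite index has trivial center and is not a direct product of two non-trivial groups.
\end{thm}

\subsection{Primitive relations}
Let $\{x_1,\dots,x_h\}$ be a minimal non-face of $K$. The sum of its elements lies in the relative interior of a unique cone, so that
\begin{equation}\label{eq:primitive}
x_1+\dots+x_h=a_1y_1+\dots+a_ry_r,
\end{equation}
where $\tau=\{y_1,\dots,y_r\}\in K$ and the $a_j$ are positive integers. This is called a \emph{primitive relation}. It defines a curve class of anticanonical degree
\[
\delta=h-\sum_j a_j.
\]

\begin{thm}[\cite{Re}, \cite{Ba}, \cite{Ca}]\label{thm:mori}
Let $X$ be a toric manifold.
\begin{enumerate}
\item There is a primitive relation with $r=0$.
\item The cone of curves is polyhedral, and each of its extremal rays is spanned by a primitive relation. For such an \emph{extremal} relation, no $x_i$ belongs to $\tau$. Moreover, if $\sigma\in K$ contains $\tau$ and none of the $x_i$, then
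\[
\sigma\cup\{x_1,\dots,x_h\}\setminus\{x_i\}\in K\quad\text{for all } i.
\]
In particular $h+r\leq n+1$.
\item If an extremal relation has $r=0$, then $X$ is the projectivization of a sum of $h$ line bundles over a toric manifold. If it has the form $x_1+\dots+x_h=y$, then $X$ is the blow-up, along an invariant subvariety of codimension $h$, of a toric manifold with generators $G\setminus\{y\}$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:parity}
There is an extremal relation with $\delta\geq1$. If $\R X$ is orientable, then $\delta$ is even.
\end{lem}

\begin{proof}
The anticanonical divisor is effective and non-zero, so it has positive degree on a complete intersection of very ample divisors. Hence it is positive on some extremal ray. If $\R X$ is orientable, applying $\varepsilon$ to \eqref{eq:primitive} gives $h\equiv\sum a_j$ modulo $2$.
\end{proof}

\subsection{Bundles of projective lines}

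\begin{lem}\label{lem:bundle}
Let $Y$ be a toric manifold. The real loci of the toric manifolds $\PP(\OO\oplus L)$, with $L$ a line bundle on $Y$, are exactly the manifolds $E(\R Y,\lambda)$. Such a manifold is orientable if and only if $\lambda\cong o_{\R Y}$.
\end{lem}

\begin{proof}
Write $L=\OO(D)$ with $D$ an invariant divisor, and let $\lambda$ be the real part of $L$. The real locus $\PP(\R\oplus\lambda)$ is the fibrewise one point compactification of $\lambda$. Stereographic projection identifies it with $E(\R Y,\lambda)$. The class $w_1(\lambda)$ is the class of $D$ modulo $2$, so every $\lambda$ occurs by Proposition \ref{prop:topology}(2).

The first Stiefel--Whitney class of $E(\R Y,\lambda)$ is the pull-back of $w_1(\R Y)+w_1(\lambda)$. The pull-back is injective because the bundle has a section. This gives the last assertion.
\end{proof}

\section{Orientable real loci}\label{sec:orientable}

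\begin{proof}[Proof of Theorem \ref{main:2}]
The manifolds $M_0$ are orientable real loci, by Lemma \ref{lem:bundle} and the example of $\PP^3$. Blowing up a torus fixed point gives another toric threefold, and it changes the real locus by a connected sum with $\R\PP^3$. So all the manifolds in the statement occur.

Conversely, let $X$ be a toric threefold with $\R X$ orientable. We argue by induction on the number of generators. By Lemma \ref{lem:parity} there is an extremal relation with $\delta$ even and at least $2$. It satisfies $h+r\leq4$.

If $r=0$, then $h=\delta$ is $2$ or $4$. If $r\geq1$, then $h\geq 2+\sum a_j\geq3$, which forces $h=3$, $r=1$ and $a_1=1$. We apply Theorem \ref{thm:mori}(3) in these three cases.
\begin{itemize}
\item If $x_1+x_2+x_3+x_4=0$, then $X=\PP^3$.
\item If $x_1+x_2=0$, then $X$ is a $\PP^1$-bundle over a toric surface $S$. By Lemma \ref{lem:bundle}, $\R X\cong E(\R S,o_{\R S})$.
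\item If $x_1+x_2+x_3=y$, then $X$ is the blow-up of a fixed point of a toric threefold $X'$, and $\R X\cong\R X'\,\#\,\R\PP^3$. The generators of $X'$ are among those of $X$, so $\R X'$ is orientable by Proposition \ref{prop:topology}(4). The induction hypothesis applies to $X'$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
The proof shows that $P$ is obtained, combinatorially, from a simplex or a prism by cutting off vertices. In contrast, by the four colour theorem every simple $3$-polytope carries an orientable small cover \cite{NN}.
\end{rem}

\section{Aspherical real loci}

In this section $X$ has any dimension $n\geq2$.

\subsection{Extremal relations in flag fans}
Suppose that $K$ is flag. Then $h=2$ in every primitive relation, so the relation of Lemma \ref{lem:parity} is either
\begin{equation}\label{eq:flag}
x+x'=0\qquad\text{or}\qquad x+x'=y.
\end{equation}
The second one has $\delta=1$, so it does not occur when $\R X$ is orientable. Together with Theorem \ref{thm:mori}(3) and Lemma \ref{lem:bundle}, this proves the first part of Theorem \ref{main:3}.

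\begin{prop}\label{prop:flat}
If $K$ is flag and $n\geq3$, then every subgroup of finite index in $W$ contains $\Z^2$.
\end{prop}

\begin{proof}
Take an extremal relation as in \eqref{eq:flag}, with $\tau=\emptyset$ or $\tau=\{y\}$. The face $\tau\cup\{x\}$ has fewer than $n$ elements, so its link is a non-empty flag sphere. A sphere is not a simplex, hence the link has two non-adjacent vertices $z$ and $z'$. They are also non-adjacent in $K$, since otherwise $\tau\cup\{x,z,z'\}$ would be a face by flagness.

The vertices $z$ and $z'$ are adjacent to $x$, so they differ from $x'$. Theorem \ref{thm:mori}(2), applied to $\tau\cup\{z\}$ and to $\tau\cup\{z'\}$, shows that they are adjacent to $x'$ as well. Therefore $s_x,s_{x'},s_z,s_{z'}$ generate $D_\infty\times D_\infty$, and the statement follows.
\end{proof}

\subsection{Locally symmetric manifolds}
We now prove the second part of Theorem \ref{main:3}.

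Suppose first that $P$ is combinatorially a product of $a$ segments and $b$ polygons with at least five sides. Each polygon can be realized with right angles in $\HH^2$. The gluing \eqref{eq:glue} of the resulting right-angled polytope is then a manifold modelled on $\R^a\times(\HH^2)^b$.

Conversely, suppose that $\R X$ has the homotopy type of a closed locally symmetric manifold of non-positive curvature. Then $K$ is flag. The decomposition $W=\prod W_i$ into irreducible factors therefore comes from a decomposition of $K$ as a join of flag complexes $K_i$. Each $K_i$ is the link of a maximal face of the join of the others, so it is the sphere of a toric manifold $X_i$. If $W_i$ is not large, then $K_i$ consists of two points.

By Eberlein's theorem \cite{Eb} and the decomposition of a lattice into irreducible ones, $\pi_1(\R X)$ has a subgroup of finite index of the form
\[
\Gamma=\Z^a\times\Gamma_1\times\dots\times\Gamma_m.
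\]
Here each $\Gamma_j$ is a torsion free irreducible cocompact lattice in a connected semisimple group with trivial center and no compact factors. We view $\Gamma$ as a subgroup of finite index in $W$.

Fix a large factor $W_i$ and let $p:W\to W_i$ be the projection. By Theorem \ref{thm:coxeter}, $p(\Gamma)$ has trivial center. It is generated by the pairwise commuting images of the factors of $\Gamma$. Thus $p(\Z^a)$ is trivial and $p(\Gamma)$ is the direct product of the groups $p(\Gamma_j)$. By the same theorem, $p(\Gamma)=p(\Gamma_j)$ for some $j$.

The group $W_i$ retracts onto $D_\infty$, by killing all generators except two non-commuting ones. Hence a subgroup of finite index in $\Gamma_j$ surjects onto $\Z$. Irreducible lattices of real rank at least two have finite abelianization \cite{Ma}. So $\Gamma_j$ is a cocompact lattice of rank one, and it does not contain $\Z^2$.

We claim that the projection $\Gamma\cap W_i\to\Gamma_j$ is injective. An element $g$ of its kernel commutes with $\Gamma_j$, so $g=p(g)$ commutes with $p(\Gamma_j)=p(\Gamma)$. This group contains $g$ and has trivial center, hence $g=1$.

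Thus $W_i$ has a subgroup of finite index which does not contain $\Z^2$. Proposition \ref{prop:flat}, applied to $X_i$, gives $\dim X_i\leq2$. Since $W_i$ is large, $K_i$ is a cycle of length at least five. We conclude that $K$ is a join of pairs of points and of such cycles, as required.\qed

\section{Circle bundles}\label{sec:bundles}

From now on $X$ is a toric threefold.

\subsection{Prisms}

\begin{lem}\label{lem:prism}
If $\pi_1(\R X)$ is finite, then $X=\PP^3$. If it is infinite and virtually solvable, or if it has a subgroup of finite index with a central element of infinite order, then $P$ is combinatorially a prism.
\end{lem}

\begin{proof}
If $W$ is finite, then the graph of $K$ is complete. It is also planar, so it has four vertices and $X=\PP^3$.

In the other cases $W$ has a factor $D_\infty$. Indeed, a virtually solvable $W$ has no large factor. Similarly, a central element of a subgroup of finite index projects trivially to the large factors, by Theorem \ref{thm:coxeter}.

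So $K$ has two non-adjacent vertices $x$ and $x'$ which are adjacent to all the other $k$ vertices. Their stars contain $2k$ triangles. By Euler's formula these are all the triangles of $K$. Hence $x$ and $x'$ have the same link, and $K$ is the suspension of a $k$-cycle.
\end{proof}

\begin{prop}\label{prop:geometric}
The manifold $\R X$ has a Thurston geometry if and only if $X=\PP^3$ or $P$ is combinatorially a prism. For a prism over a $k$-gon the geometry is $S^2\times\R$ if $k=3$, Euclidean if $k=4$, and $\HH^2\times\R$ if $k\geq5$.
\end{prop}

\begin{proof}
Hyperbolic geometry is excluded by \cite{De}, or by Proposition \ref{prop:flat}. For each of the other seven geometries, the fundamental group of a closed manifold satisfies one of the hypotheses of Lemma \ref{lem:prism}. Conversely, a prism can be realized with right angles in the stated geometry, and we apply \eqref{eq:glue}.
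\end{proof}

Suppose that $P$ is a prism. Let $x,x'$ be the two poles of $K$, and let $v_1,\dots,v_k$ be its other vertices in cyclic order. Choose a splitting $N=\Z^2\oplus\Z$ in which
\begin{equation}\label{eq:coordinates}
x=(0,1),\qquad v_i=(u_i,t_i),\qquad t_1=t_2=0.
\end{equation}
The $u_i$ generate the fan of a toric surface $S$, namely the divisor corresponding to $x$. The cones spanned by $\{v_1,v_2,x\}$ and $\{v_1,v_2,x'\}$ are regular and lie on opposite sides of their common face. Hence $x'=(w,-1)$ for some $w\in\Z^2$.

\begin{prop}\label{prop:fans}
The toric threefolds whose polytope is combinatorially a prism are given by the following data.
\begin{enumerate}
\item The vector $w$ is zero and $t_3,\dots,t_k$ are arbitrary. Then $X$ is a $\PP^1$-bundle over $S$.
\item The vector $w$ is non-zero and all $t_i$ vanish. Then $X$ is a bundle over $\PP^1$ with fibre $S$.
\item The vector $w$ is non-zero and both rays of $\R w$ belong to the fan of $S$. Moreover $t_i=c\max(\varphi(u_i),0)$, where $c\neq0$ is an integer and $\varphi$ is the primitive linear form which vanishes on $w$ and is non-positive on $u_1,u_2$.
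\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell_i$ be the integral linear form on $\Z^2$ whose graph contains $v_i$ and $v_{i+1}$. The heights of $x$ and $x'$ over this graph are $1$ and $-1-\ell_i(w)$. They must be opposite, so $\ell_i(w)=0$.

If $w\neq0$, we can thus write $\ell_i=c_i\varphi$ with $\varphi$ primitive and $c_1=0$. Since $\ell_{i-1}(u_i)=\ell_i(u_i)$, we have $c_{i-1}=c_i$ unless $u_i\in\R w$. If at most one $u_i$ lies on this line, all the $c_i$ vanish. Otherwise $c_i$ is constant on each side of the line. This gives the three cases.

The first two define toric bundles with projective base and fibre, which are projective. In the third case $\varphi$ defines a map $S\to\PP^1$, and $S$ is obtained from a Hirzebruch surface with this ruling by blowing up fixed points. For the Hirzebruch surface, projection along $\R w$ shows that the data define a $\PP^1$-bundle over another Hirzebruch surface. The function $c\max(\varphi,0)$ is linear on each cone. So inserting $u_i+u_{i+1}$ in the fan of the surface inserts $v_i+v_{i+1}$ in the fan of the threefold, which is the blow-up of an invariant curve. Hence the third case also defines toric manifolds.
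\end{proof}

\subsection{Proof of Theorem \ref{main:1}}
The manifolds in the statement occur by Lemma \ref{lem:bundle}, and because $\R\PP^3$ is a circle bundle over $S^2$.

Conversely, suppose that $\R X$ is a circle bundle over a closed surface $B$. We do not assume any compatibility between this fibration and the toric structure. Put $\Gamma=\pi_1(\R X)$. If $\Gamma$ is finite, then $X=\PP^3$ by Lemma \ref{lem:prism}. So assume that $\Gamma$ is infinite.

Let $Z\subset\Gamma$ be the normal cyclic subgroup generated by a fibre, so that $\Gamma/Z\cong\pi_1(B)$. The group $Z$ is infinite: if $B$ is aspherical this follows from the homotopy exact sequence, and otherwise $Z$ has index at most two. The centralizer of $Z$ has index at most two in $\Gamma$, so $P$ is a prism by Lemma \ref{lem:prism}. We use the coordinates \eqref{eq:coordinates}.

Suppose that $x\equiv x'$ modulo $2$. Replacing $x'$ by $-x$ gives the fan of a $\PP^1$-bundle over $S$. This changes neither $K$ nor the generators modulo $2$. By \eqref{eq:glue} and Lemma \ref{lem:bundle}, we obtain
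\begin{equation}\label{eq:conclusion}
\R X\cong E(\R S,\lambda)
\end{equation}
for some $\lambda$, as required. We now distinguish three cases according to the value of $k$.

\medskip
\emph{The case $k=3$.} The minimal non-faces are $\{x,x'\}$ and $\{v_1,v_2,v_3\}$. By Theorem \ref{thm:mori}(1), one of them has sum zero. If $x+x'=0$, then \eqref{eq:conclusion} holds. Otherwise $t_3=0$, and $X$ is the projectivization of a sum of three line bundles over $\PP^1$. Then $\R X$ is an $\R\PP^2$-bundle over a circle with structure group $PGL_3(\R)$. This group is connected, so $\R X\cong\R\PP^2\times S^1=E(\R\PP^2,\R)$.

\medskip
\emph{The case $k=4$.} The sphere $K$ is an octahedron, and its minimal non-faces are the three pairs of opposite vertices. By Theorem \ref{thm:mori}(1), one pair has sum zero. Taking this pair as $\{x,x'\}$ gives \eqref{eq:conclusion}.

\medskip
\emph{The case $k\geq5$.} We show that $x\equiv x'$ modulo $2$. We have $W=D_\infty\times W'$, where $D_\infty$ is generated by $s_x,s_{x'}$ and $W'$ is the large factor generated by the $s_{v_i}$. Let $p:W\to W'$ be the projection.

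The group $p(Z)$ is central in a subgroup of finite index of $W'$, so it is trivial by Theorem \ref{thm:coxeter}. Thus $Z\subset\Gamma\cap D_\infty$, and the index is finite because $Z$ is infinite. The group $\pi_1(B)=\Gamma/Z$ surjects onto the infinite group $p(\Gamma)$. Hence $B$ is aspherical and $\pi_1(B)$ is torsion free. Its finite subgroup $(\Gamma\cap D_\infty)/Z$ is therefore trivial, and
\[
p(\Gamma)\cong\pi_1(B)
\]
is torsion free. On the other hand, Proposition \ref{prop:topology}(1) gives
\[
p(\Gamma)=\ker\bigl(W'\longrightarrow N/(2N+\Z x+\Z x')\bigr).
\]
If $x\not\equiv x'$ modulo $2$, the target has order two. The kernel then meets the subgroup $\langle s_{v_1},s_{v_2}\rangle\cong(\Z/2)^2$ non-trivially, which is a contradiction. So $x\equiv x'$ modulo $2$, and \eqref{eq:conclusion} holds.\qed

\begin{ex}
Let $B$ be an orientable surface of genus at least two. Then $B\times S^1$ is a small cover of a prism. However, no circle bundle over $B$ is the real locus of a toric threefold. Indeed, the fundamental group of such a bundle has a unique maximal normal cyclic subgroup, with quotient $\pi_1(B)$, and this is not the case for any manifold in Theorem \ref{main:1}.
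\end{ex}

\begin{thebibliography}{DJS}

\bibitem[Ba]{Ba} V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991).

\bibitem[CC]{CC} J. Camarneiro, A. Cannas da Silva, \emph{Toric real loci via moment polytopes}, arXiv:2608.08918.

\bibitem[Ca]{Ca} C. Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003).

\bibitem[DJ]{DJ} M. Davis, T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991).

\bibitem[DJS]{DJS} M. Davis, T. Januszkiewicz, R. Scott, \emph{Nonpositive curvature of blow-ups}, Selecta Math. 4 (1998).

\bibitem[De]{De} C. Delaunay, \emph{On hyperbolicity of toric real threefolds}, Int. Math. Res. Not. (2005), no. 51.

\bibitem[Eb]{Eb} P. Eberlein, \emph{Euclidean de Rham factor of a lattice of nonpositive curvature}, J. Differential Geom. 18 (1983).

\bibitem[Er]{Er} N. Erokhovets, \emph{Canonical geometrization of orientable $3$-manifolds defined by vector colourings of $3$-polytopes}, Sb. Math. 213 (2022).

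\bibitem[Kh]{Kh} V. Kharlamov, \emph{Vari\'et\'es de Fano r\'eelles (d'apr\`es C. Viterbo)}, S\'eminaire Bourbaki, Ast\'erisque 276 (2002).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Real algebraic threefolds II. Minimal model program}, J. Amer. Math. Soc. 12 (1999); and \emph{The Nash conjecture for threefolds}, Electron. Res. Announc. Amer. Math. Soc. 4 (1998).

\bibitem[Ma]{Ma} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[NN]{NN} H. Nakayama, Y. Nishimura, \emph{The orientability of small covers and coloring simple polytopes}, Osaka J. Math. 42 (2005).

\bibitem[Pa]{Pa} L. Paris, \emph{Irreducible Coxeter groups}, Internat. J. Algebra Comput. 17 (2007).

\bibitem[Qi]{Qi} D. Qi, \emph{On irreducible, infinite, nonaffine Coxeter groups}, Fund. Math. 193 (2007).

\bibitem[Re]{Re} M. Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983.

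\end{thebibliography}

\end{document}
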